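# Optimizing threshold probabilities without relaxing the threshold, and the complexity of fault-tolerant distributed storage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Known approximation schemes for the probability that a sum of independent random variables meets a threshold either relax the threshold or restrict the distributions. We give schemes that do neither, for on-time routing, chance-constrained knapsack and distributed storage allocation. We also classify the storage problem. It has a deterministic multiplicative EPTAS on all inputs, and no FPTAS under the Exponential Time Hypothesis (ETH). Finding an optimal allocation is #P-hard, as conjectured by Daskalakis, De, Diakonikolas, Moitra and Servedio. Minimizing the failure probability within any constant factor is NP-hard.

## 1. Introduction

We study three problems. Numbers are rationals written in binary, distributions are given as finite lists, and $L$ is the input length.

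- **Storage allocation** [1, 2, 3]. We are given $p\in[0,1]^n$ and $\theta\in(0,1]$. Let $X_i\sim\mathrm{Bernoulli}(p_i)$ be independent. Find $w\ge0$ with $\|w\|_1\le1$ maximizing $\mathrm{Obj}(w)=\Pr[w\cdot X\ge\theta]$. The maximum is denoted $\mathrm{opt}$.
- **On-time routing** [4]. In a digraph with independent nonnegative random arc lengths, find a source–sink path maximizing the probability that its length is at most a given deadline.
- **Chance-constrained knapsack** [5]. Items have nonnegative profits and independent nonnegative random sizes. Find the most profitable set that exceeds a given capacity with probability at most $\rho$.

### Previous results

For storage allocation, Daskalakis, De, Diakonikolas, Moitra and Servedio [3] gave a randomized algorithm with additive error $\epsilon$ and running time $\mathrm{poly}(L)\cdot2^{\mathrm{poly}(1/\epsilon,\,1/\min_ip_i)}$. This is an approximation scheme when the $p_i$ are bounded away from zero. Evaluating a *given* allocation is #P-hard [2, 5], and [3] conjectured that the optimization problem is #P-hard too. They also suggested seeking schemes that keep the threshold exact for other non-smooth objectives.

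For routing and knapsack with general distributions, the schemes of Bhalgat, Goel and Khanna [6], Li and Deshpande [7], and Li and Yuan [8] enlarge the deadline or capacity by a factor $1+\epsilon$. Without this relaxation, schemes were known for special laws such as Poisson and Gaussian [4, 9, 10]. The broadest such results we know are De's [11] for knapsack. They cover Bernoulli sizes, sizes on a common support of constant size, and sizes of bounded kurtosis. They do not cover the general two-point sizes $\{0,s_i\}$ for which the problem was posed in [5].

### New results

A *path family* is given by an acyclic digraph with a source and a sink. Some arcs are labelled by items in $[n]$, and no path repeats a label. The members of the family are the label sets of the source–sink paths. Write $S_I=\sum_{i\in I}X_i$.

**Theorem 1.** Let $X_1,\dots,X_n$ be arbitrary independent finitely supported random variables, and let $\mathcal F$ be a path family. In deterministic time $L^{O(\epsilon^{-12})}$ one can compute a list $\mathcal L\subseteq\mathcal F$ such that for every $I\in\mathcal F$ some $J\in\mathcal L$ satisfies
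$$\Pr[S_J\le t]\ \ge\ \Pr[S_I\le t]-\epsilon\qquad\text{for all }t\in\mathbb R.$$

**Corollary 2.** For arbitrary distributions, the following can be found in deterministic time $L^{O(\epsilon^{-12})}$.

(a) A path whose probability of meeting the exact deadline is within $\epsilon$ of optimal.

(b) A knapsack solution with at least $1-\epsilon$ times the optimal profit that exceeds the exact capacity with probability at most $\rho+\epsilon$.

Unless FPT = W[1], the time in (a) cannot be improved to $f(\epsilon)L^{O(1)}$ for any computable $f$.

**Theorem 3.** For every storage instance, an allocation with $\mathrm{Obj}(w)\ge(1-\epsilon)\,\mathrm{opt}$ can be found in deterministic time $2^{\mathrm{poly}(1/\epsilon)}L^{O(1)}$.

**Theorem 4.** For storage allocation:

(a) Finding an optimal allocation is #P-hard under polynomial-time Turing reductions.

(b) Let $z=n+\log(1/\epsilon)$. Under ETH, no algorithm finds an allocation of value at least $\mathrm{opt}-\epsilon$ in time $2^{o(z^2/\log^2z)}L^{O(1)}$. In particular there is no FPTAS, additive or multiplicative.

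(c) For every constant $\alpha\ge1$, it is NP-hard to find $w$ with $1-\mathrm{Obj}(w)\le\alpha(1-\mathrm{opt})$.

Parts (a) and (b) hold even when all $p_i\in[0.5,0.51]$.

The exact problem can be solved in time $2^{O(n^2)}L^{O(1)}$ by vertex enumeration, as in Section 4. By (b), this exponent is optimal up to a factor $\log^2n$.

**Methods.** The algorithms split each variable into a Gaussian part and a Poisson part, at a scale where the sum is already anti-concentrated. This idea comes from Kolmogorov's uniform limit theorem [12]. Poisson signatures were used algorithmically in [8], and the Kolmogorov–Rogozin inequality in [11]. To keep the threshold exact, we never round the values of large jumps. We match them by quantiles of the unknown solution.

For Theorem 4(a,b) we work near $p_i=\theta=1/2$. There the problem becomes linear optimization over weighted majority games with a margin constraint. Without that constraint an optimal game is explicit [13], although its value is hard to compute [14]. We show that with the constraint, $n$ nodes can encode a search over nearly $n^2$ bits.

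## 2. Probabilistic tools

All constants in $O(\cdot)$ are absolute. Write $X\preceq_{r,\eta}Y$ if
$$\Pr[X\le t+r]\ge\Pr[Y\le t]-\eta\quad\text{for all }t,$$
and $X\approx_{r,\eta}Y$ if this holds in both directions. Put $Q(X,r)=\sup_t\Pr[t<X\le t+r]$, so that $Q(X,0)=0$. Let $\mathcal N(\mu,v)$ be a Gaussian with mean $\mu$ and variance $v$. We use four elementary rules.

- **(R1)** Both parameters add along chains. The relation is preserved when the same independent variable is added to both sides.
- **(R2)** If some coupling has $\mathbb E|X-Y|\le d$, then $X\approx_{d/\eta,\eta}Y$.
- **(R3)** If $X\preceq_{r+r',\eta}Y$ and $Z$ is either $X$ or $Y$, then $X\preceq_{r,\,\eta+Q(Z,r')}Y$.
- **(R4)** If $\mu\le\mu'$ and $|v-v'|\le s^2$, then $\mathcal N(\mu,v)\preceq_{s/\eta,\eta}\mathcal N(\mu',v')$. This follows from (R2), since $|\sqrt v-\sqrt{v'}|\le s$.

For a finite measure $\nu$ on $\mathbb R$, let $\mathrm{CP}(\nu)$ be the sum of the points of a Poisson process of intensity $\nu$. We cite three classical results on independent variables.

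**Kolmogorov–Rogozin** [15]. If $X_i$ gives mass at most $1-\kappa_i$ to every closed interval of length $\lambda>0$, then $Q(\sum X_i,\lambda)=O\big((\sum\kappa_i)^{-1/2}\big)$.

**Mean central limit theorem** (Esseen; see [16]). If $|U_i|\le s$ for all $i$, then $\sum U_i$ can be coupled with a Gaussian $G$ of the same mean and variance so that $\mathbb E|\sum U_i-G|\le2s$.

**Le Cam** [17]. Let $\nu_i$ be the law of $V_i$ restricted to $\mathbb R\setminus\{0\}$. The total variation distance between $\sum V_i$ and $\mathrm{CP}(\sum\nu_i)$ is at most $\sum\Pr[V_i\ne0]^2$.

**Lemma 5.** If $|\nu(A)-\nu'(A)|\le\eta$ for every half-line $A$ not containing $0$, then $\mathrm{CP}(\nu)\approx_{0,\eta}\mathrm{CP}(\nu')$.

*Proof.* Add atoms at $0$ so that both measures have the same mass $\Lambda>0$. This does not change the two sums. The distribution functions of $\nu/\Lambda$ and $\nu'/\Lambda$ now differ by at most $\eta/\Lambda$. By (R1), those of their $k$-fold convolutions differ by at most $k\eta/\Lambda$. Average over $k\sim\mathrm{Poisson}(\Lambda)$. ∎

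**Lemma 6.** Let $Y_i$ be independent with median $0$, and let $s\ge0$ and $0<\eta\le1/2$. Put $\pi_i=\Pr[|Y_i|>s]$ and suppose $\sum\pi_i^2\le\eta^4$. Let $\mu_i,v_i$ be the mean and variance of $Y_i$ conditioned on $|Y_i|\le s$. Let $\nu_i$ be the law of $Y_i$ restricted to $\{|y|>s\}$. Then
$$\sum Y_i\ \approx_{2s/\eta,\,3\eta}\ \mathcal N\Big(\sum\mu_i,\sum v_i\Big)+\mathrm{CP}\Big(\sum\nu_i\Big),$$
where the two summands on the right are independent.

*Proof.* Take mutually independent $U_i,V_i$, where $U_i$ has the conditional law and $V_i$ has the law of $Y_i\mathbf 1_{|Y_i|>s}$. Then $Y_i$ has the law of $U_i+V_i-U_i\mathbf 1_{V_i\ne0}$.

Since $\pi_i\le1/4$, each of the events $U_i\le0$ and $U_i\ge0$ has probability at least $1/4$. Hence $v_i\ge\mu_i^2/4$ and $\mathbb EU_i^2\le5v_i$. With $\sigma^2=\sum v_i$, Cauchy–Schwarz gives
$$\mathbb E\Big|\sum U_i\mathbf 1_{V_i\ne0}\Big|\le\sum\pi_i\sqrt{5v_i}\le\sqrt5\,\eta^2\sigma.$$
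Couple $\sum U_i$ with its Gaussian $G$, independently of the $V_i$. By (R2),
$$\sum Y_i\approx_{2s/\eta+\sqrt5\eta\sigma,\ \eta}G+\sum V_i.$$
We have $Q(G+\sum V_i,\sqrt5\eta\sigma)\le Q(G,\sqrt5\eta\sigma)\le\eta$. Apply (R3) and then Le Cam's theorem. ∎

**Quantile rounding.** Replacing a law by the uniform law on its quantiles at levels $1/m,2/m,\dots,1$ changes its distribution function by at most $1/m$. Adding variables one at a time and rounding after each addition therefore computes $\Pr[S_I\le t]$ to additive error $\epsilon$ in time $\mathrm{poly}(L,1/\epsilon)$.

## 3. Arbitrary distributions

### Proof of Theorem 1

Let $\eta$ be a small constant multiple of $\epsilon$. Put $M=\eta^{-4}$ and $\delta=\eta^8/2$. Choose a median $m_i$ in the support of $X_i$, and let $Y_i=X_i-m_i$. We use the notation of Lemma 6.

Fix $I\in\mathcal F$. We define three pieces of data from $I$. The algorithm tries all their possible values.

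**The scale.** Let $s\ge0$ be least such that $\sum_{i\in I}\Pr[|Y_i|>s]\le M$. Then $s$ is $0$ or the absolute value of a support point of some $Y_i$.

If $s>0$, then $\sum_{i\in I}\Pr[|Y_i|\ge s]>M$. A closed interval of length $s/2$ that contains $0$ misses $\{|y|\ge s\}$. One that does not contain $0$ has $Y_i$-mass at most $1/2$. So Kolmogorov–Rogozin applies with $\kappa_i=\frac12\Pr[|Y_i|\ge s]$, and gives $Q(S_I,s/2)=O(\eta^2)$. Covering a longer interval by short ones,
$$Q\big(S_I,O(s/\eta)\big)=O(\eta).\tag{1}$$
This also holds trivially if $s=0$.

**The heavy items.** Call $i\in[n]$ *heavy* if $\pi_i>\delta$, and *light* otherwise. The set $H$ of heavy items in $I$ has size at most $M/\delta$.

**The cells.** The measure $\nu=\sum_{i\in I\setminus H}\nu_i$ has mass at most $M$. Scanning from left to right, choose at most $M/\eta$ of its support points so that each complementary open interval has mass at most $\eta$. These points and intervals partition $\mathbb R$ into cells $C_1,\dots,C_K$, with $K\le2M/\eta+1$.

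There are $L^{O(\eta^{-12})}$ possible values of these data. Given them, assign to each light item the cost $m_i+\mu_i$ and the integer *signature*
$$\Big(\big\lfloor nK\nu_i(C_1)/\eta\big\rfloor,\ \dots,\ \big\lfloor nK\nu_i(C_K)/\eta\big\rfloor,\ \big\lfloor nv_i/s^2\big\rfloor\Big).$$
The last entry is $0$ if $s=0$, and is always at most $n$.

Delete the arcs labelled by heavy items outside $H$. For each value of the total signature, find a minimum-cost path that has this total signature and exactly $|H|$ heavy labels, and add its label set to $\mathcal L$. This is a dynamic program with $(nK/\eta)^{O(K)}$ states per vertex. Costs are not rounded.

Let $J$ be the set found for the data and total signature of $I$. Its heavy part is $H$. Let $\mu,v,\nu$ be the sums of $m_i+\mu_i,v_i,\nu_i$ over $I\setminus H$, and let $\mu',v',\nu'$ be the sums over $J\setminus H$. Then
$$\mu'\le\mu,\qquad|v-v'|\le s^2,\qquad\sum_k|\nu(C_k)-\nu'(C_k)|\le\eta.$$
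Both measures have mass at most $2M$, so both light parts satisfy $\sum\pi_i^2\le2M\delta=\eta^4$. A half-line is a union of cells and at most one part of an open cell, so its $\nu$-mass and $\nu'$-mass differ by at most $3\eta$.

Lemmas 5 and 6 and rules (R1) and (R4) now give
$$S_J\ \approx\ S_H+\mathcal N(\mu',v')+\mathrm{CP}(\nu')\ \preceq\ S_H+\mathcal N(\mu,v)+\mathrm{CP}(\nu)\ \approx\ S_I,$$
each step with parameters $(O(s/\eta),O(\eta))$. By (1) and (R3), $S_J\preceq_{0,O(\eta)}S_I$. ∎

### Proof of Corollary 2

(a) Unroll the digraph into as many layers as it has vertices. Give each copy of an arc an independent copy of its length, and allow free waiting at the sink. Every simple path appears in this acyclic graph with its correct length distribution. Conversely, a layered path projects to a walk. Deleting cycles leaves a simple path whose length is distributed as a sub-sum, and so is stochastically no larger. Apply Theorem 1, and choose from the list by quantile rounding.

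(b) Guess the largest profit $P$ in an optimal set and discard items of larger profit. Round profits down to multiples of $\epsilon P/n$. For each of the $O(n^2/\epsilon)$ possible totals, the sets with that rounded profit form a path family. Apply Theorem 1 to each, with error $\epsilon/3$. Some listed set has overflow probability at most $\rho+\epsilon/3$ and loses at most $\epsilon P$ in profit. Estimate all overflow probabilities within $\epsilon/3$, and return the most profitable set whose estimate is at most $\rho+2\epsilon/3$.

For the last assertion, it is W[1]-hard to decide whether some $k$ of the positive integers $a_1,\dots,a_n$ sum to $t$ [18]. Take $K>t+\sum a_i$. With independent uniform signs, let $X_i=\pm(K+a_i)$ and $X_0=\pm(kK+t)$. Build an acyclic graph whose paths choose $X_0$ and exactly $k$ other variables.

The total $S$ is symmetric. It vanishes exactly when the chosen $a_i$ sum to $t$ and all $k$ signs oppose that of $X_0$. Thus $\Pr[S\le0]$ is $1/2+2^{-k-1}$ for a solution and $1/2$ otherwise. Add a common constant to all the variables to make them nonnegative, shift the deadline accordingly, and take $\epsilon=2^{-k-2}$. ∎

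## 4. An EPTAS for storage allocation

We prove Theorem 3, first with additive error $O(\eta)$.

Sort so that $p_1\ge\dots\ge p_n$. The objective takes finitely many values, so an optimum exists. Giving the larger of two weights to the more reliable node never hurts. Fix an optimal $w$ with $w_1\ge\dots\ge w_n$.

If $p_1\ge1-\eta$, put everything on node 1. Otherwise $\min(p_i,1-p_i)\ge\eta p_i$ for all $i$.

Let $h$ be least with $p_1+\dots+p_h\ge\eta^{-5}$, or $h=n$ if there is no such index. Call $[h]$ the *head* and the other nodes the *tail*. Put $s=w_{h+1}$, with $s=0$ if $h=n$. If $s>0$, Kolmogorov–Rogozin with $\lambda=s/2$ and $\kappa_i=\eta p_i$ on the head gives $Q(w\cdot X,s/2)=O(\eta^2)$. So in all cases
$$Q\big(w\cdot X,O(s/\eta)\big)=O(\eta).\tag{2}$$

**The head.** Make each head node with $p_i>\eta^6$ a singleton block. Greedily cut the other head nodes into consecutive blocks, each with $\sum p_i\le\eta$. There are $O(\eta^{-11})$ blocks, and they depend only on $p$. Let $\bar w$ be obtained by averaging $w$ within each block.

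The head nodes with $p_i\le\eta^6$ have $\sum p_i^2\le2\eta$. By Le Cam's theorem, their contributions under $w$ and $\bar w$ are within $2\eta$ in total variation of $\mathrm{CP}(\sum p_i\delta_{w_i})$ and $\mathrm{CP}(\sum p_i\delta_{\bar w_i})$ respectively. Since $w$ is sorted, at most one block has weights both inside and outside a given half-line. The two intensities of that half-line therefore differ by at most $\eta$. By Lemma 5,
$$\sum_{i\le h}w_iX_i\approx_{0,5\eta}\sum_{i\le h}\bar w_iX_i.\tag{3}$$

**The tail.** Consider vectors $u\in\{0,\dots,n\}^{\rm tail}$. For each attainable value of the pair
$$\Big(\sum u_i,\ \sum\big\lfloor u_i^2p_i(1-p_i)\big\rfloor\Big),$$
find by dynamic programming a vector maximizing $\sum p_iu_i$. This gives a list of $O(n^5)$ vectors.

If $s>0$, let $u_i=\lfloor nw_i/s\rfloor$, and let $u'$ be the listed vector with the same pair as $u$. If $s=0$, let $u=u'=0$. The tail sum of $w$ exceeds $(s/n)u\cdot X$ by at most $s$. The sums $(s/n)u\cdot X$ and $(s/n)u'\cdot X$ have summands bounded by $s$ and variances within $s^2$ of each other, and the mean of the second is at least that of the first.

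Put $w'=(\bar w,(s/n)u')$. Then $\|w'\|_1\le1$. The mean central limit theorem, (R1), (R2), (R4) and (3) give $w\cdot X\preceq_{O(s/\eta),O(\eta)}w'\cdot X$. By (2) and (R3), $\mathrm{Obj}(w')\ge\mathrm{opt}-O(\eta)$.

**The search.** Try every listed $u'$. Let $g_1,\dots,g_d$ be the block indicator vectors, together with $u'$ if it is nonzero. It suffices to optimize $\mathrm{Obj}(\sum c_jg_j)$ over the simplex $\{c\ge0:\sum c_j\|g_j\|_1\le1\}$, which has dimension $d=O(\eta^{-11})$.

The variables $g_j\cdot X$ are independent integers in $[0,n^2]$, so their laws can be computed in polynomial time. Round each to $m=\lceil d/\eta\rceil$ quantiles. For every $c\ge0$ this changes the objective by at most $\eta$.

It remains to satisfy as many as possible of $m^d$ closed linear inequalities in $c$. The inequalities satisfied at a maximizer cut out a nonempty polytope in the simplex, and each of its vertices is a maximizer. So we try all ways of making $d$ of the $m^d+d+1$ inequalities tight. This takes time $2^{O(d^2\log m)}L^{O(1)}$ and completes the additive scheme.

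**Multiplicative error.** Let $b=\min(n,\lfloor1/\theta\rfloor)$ and $\lambda=p_1+\dots+p_b$. Giving $\theta$ to each of the first $b$ nodes achieves at least $1-e^{-\lambda}$. We claim that
$$\mathrm{opt}\le\lambda+6\lambda^2.\tag{4}$$

This is clear if $b=n$. Otherwise put $y=w/\theta$, so that $\sum y_i<b+1$. Then $y_{b+1}=1-g$ for some $g>0$, and $\sum_{i>b+1}y_i<(b+1)g$. Let $R=\sum_{i>b}y_iX_i$. Since $(b+1)p_{b+1}\le2\lambda$, we have $\mathbb ER\le2\lambda$. Markov's inequality for the terms with $i>b+1$ gives
$$\Pr[R\ge g]\le p_{b+1}+(b+1)p_{b+1}\le3\lambda.$$
Therefore
$$\Pr[R\ge1]\le\mathbb E[R\mathbf 1_{R\ge1}]=\sum_{i>b}p_iy_i\Pr[R-y_iX_i\ge1-y_i]\le\mathbb ER\cdot\Pr[R\ge g]\le6\lambda^2.$$
Success requires $R\ge1$ or a survivor among the first $b$ nodes. This proves (4).

If $\lambda\le\epsilon/7$, then (4) shows that the allocation on the first $b$ nodes is $(1-\epsilon)$-optimal. Otherwise $\mathrm{opt}\ge\epsilon/8$, and we run the additive scheme with error $\epsilon^2/8$. ∎

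## 5. Proof of Theorem 4(a) and (b)

### 5.1 An intermediate problem

A *succinct system* consists of integer linear equations $My=b$ in Boolean variables $y\in\{0,1\}^q$, together with a homogeneous integer linear form $\gamma(y)$. Among the variables are indicators $I_1,\dots,I_k,J_1,\dots,J_k$. It is promised that every solution has exactly one $I_i=1$ and exactly one $J_j=1$, and that $i\ne j$.

Each solution $y$ defines a *constraint*
$$e_i-e_j=\gamma(y)$$
on real unknowns $e_1,\dots,e_k$. A vector $e$ is *best* if it violates the fewest constraints, counted with multiplicity.

For an equation or form $E$, let $\|E\|$ be the sum of the absolute values of its coefficients, including the right-hand side. The *width* of the system is
$$\ell=q+\sum_E\lceil\log_2(2+\|E\|)\rceil,$$
where $E$ ranges over the equations and $\gamma$. A system of width $\ell$ can contain about $\ell^2$ bits of data.

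**Proposition 7.** From a succinct system of width $\ell$ one can compute, in polynomial time, a number $\epsilon\ge2^{-O(\ell)}$ and a storage instance with $O(\ell)$ nodes and all $p_i\in[0.5,0.51]$. A best vector can be computed in polynomial time from any allocation of value at least $\mathrm{opt}-\epsilon$.

We first deduce the two hardness results. Circuits can be written into a system at constant width per gate. Indeed, for Boolean inputs $x_1,x_2$, the equation $x_1+x_2+2x_3-x_4=2$ has a unique Boolean solution $(x_3,x_4)$, and in it $x_3=\mathrm{NAND}(x_1,x_2)$.

*Proof of Theorem 4(a).* Let $\psi$ be a formula on $r$ variables, and let $1\le m\le2^r$. Take a circuit on inputs $\beta\in\{0,1\}$ and $x\in\{0,1\}^{r+1}$ that accepts in two cases:

- $\beta=1$ and the first $r$ bits of $x$ satisfy $\psi$;
- $\beta=0$ and $x<2m-1$ as an integer.

Let each accepted input define the constraint $e_1-e_2=\beta$. The two constraints have multiplicities $2\,\#\psi$ and $2m-1$. So a best vector has $e_1-e_2=1$ if and only if $\#\psi\ge m$. Binary search computes $\#\psi$. ∎

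*Proof of Theorem 4(b).* Under ETH, 3-colouring a graph $G$ with $n_G$ vertices and maximum degree 4 cannot be done in time $2^{o(n_G)}$ (see [19], which also uses vertex grouping).

Let $r=\lceil\sqrt{n_G}\rceil$ and $k=17r+17$. Partition the vertices into independent sets $V_1,\dots,V_k$ of size at most $r$, with at most one edge between any two sets. This can be done greedily. When placing $v$, avoid:

- the at most $r$ full sets;
- the at most 16 sets containing a vertex within distance two of $v$;
- the at most $16r$ sets already joined by an edge to the set of a neighbour of $v$.

Add an empty set $V_0$. An integer $\alpha\in[0,4^r)$ describes a colouring of $V_i$ through its base-4 digits, where digits 2 and 3 denote the same colour. Put $\phi(i,\alpha)=(1+4^{r+1}i)\alpha$.

The unknowns are $e_0,\dots,e_k$. For $0\le j<i\le k$, include the constraint
$$e_i-e_j=\phi(i,\alpha)-\phi(j,\beta)$$
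for every pair $\alpha,\beta$ that properly colours the edge between $V_i$ and $V_j$, if there is one. When $j=0$, require $\beta=0$.

For fixed $i,j$, the right-hand side determines $\alpha-\beta$ and $i\alpha-j\beta$, and hence $\alpha$ and $\beta$. So at most one constraint per pair $(i,j)$ can hold. If one holds for every pair, then $e_i-e_0=\phi(i,\alpha_i)$ for some $\alpha_i$, and by uniqueness the $\alpha_i$ form a proper colouring. Conversely, a proper colouring gives such a vector. A best vector therefore yields a 3-colouring whenever one exists.

It remains to bound the width. Let $\mathrm{row}_i$ be an $O(k\log r)$-bit integer listing, for each $j$, whether there is an edge between $V_i$ and $V_j$ and the positions of its endpoints. The single equation
$$\sum_iI_i\,\mathrm{row}_i=\sum_t2^ty_t$$
loads this row into Boolean variables. A circuit of size $O(r\log r)$ then selects entry $j$, checks the conditions above, and computes $i\alpha$ and $j\beta$. The form $\gamma$ is linear in the bits of $\alpha,\beta,i\alpha,j\beta$.

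Hence $\ell=O(\sqrt{n_G}\log n_G)$, and Proposition 7 gives an instance with $z=O(\ell)$. The excluded running time would be $2^{o(n_G)}$. ∎

The rest of this section proves Proposition 7.

### 5.2 From weighted games to storage

Let $N$ be a set of nodes with positive integer weights $a_i$, and write $a(S)=\sum_{i\in S}a_i$. Let $T,W$ be positive integers with $2T\le W\le a(N)$.

Call a pair $(w,t)\in\mathbb R_{\ge0}^N\times\mathbb R$ *admissible* if
$$w(N)-t=W-T,\qquad t\le W-T+1,\qquad w(S)\notin(t-1,t)\ \text{ for all }S\subseteq N.$$
For example, $(w,T)$ is admissible whenever $w\ge0$ is integral with $w(N)=W$.

A set $S$ is *misclassified* if exactly one of $a(S)\ge T$ and $w(S)\ge t$ holds. The *loss* of $(w,t)$ is the sum of the positive integers $|2a(S)-2T+1|$ over all misclassified sets.

**Lemma 8.** One can compute a storage instance with $n=|N|+1$ nodes and all $p_i\in[0.5,0.51]$, and a number $\epsilon$ with $\log(1/\epsilon)=O(n+\log a(N))$, such that every allocation of value at least $\mathrm{opt}-\epsilon$ yields an admissible pair of minimum loss.

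*Proof.* Add a node $0$ with $a_0=a(N)-2T+1$. Put
$$A=a_0+a(N),\qquad B=2(W-T)+1,\qquad\delta=\frac{2^{-n}}{100A^2},$$
$$p_i=\frac{1+\delta a_i}2,\qquad\theta=\frac{B+1}{2B},\qquad\epsilon=2^{-n}\delta.$$

Scaling an allocation up to use the whole budget cannot hurt. Change units so that its total is $B$, and put $t=(B+1)/2-w_0$. Allocations then correspond exactly to the pairs satisfying the first two admissibility conditions.

Write outcomes as $x\in\{\pm1\}^n$. The success set is $\mathcal S=\{x:w\cdot x\ge1\}$. If $x_0=1$ and $S=\{i\in N:x_i=1\}$, then
$$w\cdot x=2w(S)-2t+1,\qquad a\cdot x=2a(S)-2T+1.$$
The set $\mathcal S$ contains at most one point of each pair $\pm x$. It contains one from every pair if and only if $(w,t)$ is admissible.

Outcome $x$ has probability $2^{-n}\prod(1+\delta a_ix_i)$, and this product is within $(\delta A)^2$ of $1+\delta\,a\cdot x$. Hence
$$\Big|2^n\mathrm{Obj}-|\mathcal S|-\delta\sum_{x\in\mathcal S}a\cdot x\Big|\le\frac\delta{100}.$$
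The term $\delta\sum a\cdot x$ has absolute value at most $1/100$. So an $\epsilon$-optimal allocation has $|\mathcal S|=2^{n-1}$ and is admissible. For admissible pairs,
$$\sum_{x\in\mathcal S}a\cdot x=\sum_{S\subseteq N}|2a(S)-2T+1|-2\,\mathrm{loss}.$$
The loss is an integer, so a pair of non-minimal loss is worse than optimal by at least $2^{-n}(2\delta-\delta/50)>\epsilon$. ∎

### 5.3 The construction

The succinct system has at most $2^\ell$ constraints, each with $|\gamma|\le2^\ell$. Put
$$Y=2^{2\ell+3},\qquad K=5\cdot2^\ell Y,\qquad o_j=10\cdot4^jY,\qquad V=3o_k.$$
Choose $\kappa=O(\ell)$ with $2^\kappa>K(4q+2\kappa+4)$. There are four kinds of nodes.

**Counter nodes.** These store the constraints as subset sums. Consider the Boolean system
$$z_++z_-+z_0=1,\qquad My^\pm=bz_\pm,\qquad y^\pm_l+\bar y^\pm_l=z_\pm\ \ (l\le q),\qquad f_l+\bar f_l=z_0\ \ (l\le\kappa).$$
Append one last equation, which is redundant and has all coefficients positive:
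$$\sum_{l,\pm}(y_l^\pm+\bar y_l^\pm)+\sum_l(f_l+\bar f_l)+\kappa(z_++z_-)+qz_0=q+\kappa.$$
This system has $2^\kappa$ solutions with $z_0=1$. It has two further solutions for each constraint, one with $z_+=1$ and one with $z_-=1$. Define the linear form
$$v=\Phi(y^+)-\Phi(y^-),\qquad\text{where }\Phi(y)=\sum_io_i(I_i-J_i)+\gamma(y).$$

Number the equations $E_1,E_2,\dots$, and put $P_1=V+\|v\|+1$ and $P_{l+1}=P_l(1+\|E_l\|)$. Let $C$ contain one node for each of the $4q+2\kappa+3$ variables. Its weight is the coefficient of that variable in $v+\sum_lP_l\cdot(\text{left side of }E_l)$. Put $\sigma=\sum_lP_l\cdot(\text{right side of }E_l)$.

These numbers have $O(\ell)$ bits, and the last equation makes all the weights positive. Identify subsets $D\subseteq C$ with assignments. If $D$ is a solution, then $a(D)-\sigma=v$. If not, the last violated equation forces $|a(D)-\sigma|>V$. So the subsets with $|a(D)-\sigma|\le V$ are exactly:

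- $2^\kappa$ *neutral* subsets, of weight $\sigma$;
- for each constraint $e_i-e_j=\gamma$, two subsets of weights $\sigma\pm(o_i-o_j+\gamma)$.

**Ruler nodes.** These, with the anchors below, will force the counter nodes to keep their weights. Let $H=2^m$ be the least power of two that is at least $100(a(C)+V)$. Take $m+2$ *blanks* of weight $H$. For each $0\le s<m$, take two nodes of weight $H+2^s$, and call $2^s$ their *offset*. Let $R$ be the total weight of the ruler, including the blanks. Put
$$F=R+H/2+2,\qquad T=2F+\sigma.$$

**Anchors.** There are four, with weights
$$a_c=2F-(m+2)H,\qquad a_g=2F-R-1,\qquad a_{g_1}=a_{g_2}=R+1.$$
Both $a_c$ and $a_g$ are at least $R+H$.

**Variable nodes.** For each $j\le k$ take nodes $j^+,j^-$ with $a(j^\pm)=F\pm o_j+Y$.

Finally put $W=a(N)-2kY$. Then $2T\le W\le a(N)$. There are $O(\ell)$ nodes and all weights have $O(\ell)$ bits, so Lemma 8 produces an instance of the required size.

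For $e\in\mathbb R^k$, let $w^e$ agree with $a$ except that
$$w^e(j^\pm)=F\pm(o_j+e_j).$$
Then $w^e(N)=W$.

Each constraint $e_i-e_j=\gamma$ has two *test sets*, formed from its two counter subsets as follows.

| Variable nodes | Weight of counter subset | $w^e(S)-T$ | $a(S)-T$ |
|---|---|---|---|
| $i^+,j^-$ | $\sigma-(o_i-o_j+\gamma)$ | $e_i-e_j-\gamma$ | $2Y-\gamma$ |
| $i^-,j^+$ | $\sigma+(o_i-o_j+\gamma)$ | $\gamma-e_i+e_j$ | $2Y+\gamma$ |

The pair $(w^e,T)$ misclassifies neither test set if the constraint holds, and exactly one otherwise. A misclassified test set contributes between $4Y-\Gamma$ and $4Y+\Gamma$ to the loss, where $\Gamma=3\cdot2^\ell$.

### 5.4 A best vector has small loss

Let $e$ be a best vector, violating $u$ constraints. In each component of the graph of satisfied constraints, translate $e$ so that one coordinate is zero. Then $e$ is still best, it is integral, and $|e_j|\le k2^\ell\le Y$. So $(w^e,T)$ is admissible and $w^e\le a$.

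We claim that only test sets are misclassified. A misclassified set $S$ has $a(S)\ge T>w^e(S)$, so it contains a variable node. Under both $a$ and $w^e$, variable nodes have weight within $V/2$ of $F$.

Suppose $S$ contains exactly one variable node. Then its ruler and anchor nodes must have total weight within $H/100$ of $F=R+H/2+2$. But every set of ruler and anchor nodes weighs at most $R+1$ or at least $R+H$. This case is therefore impossible.

Suppose $S$ contains two variable nodes and any further node outside $C$. Then $w^e(S)\ge2F-V+H>T$, which is also impossible.

So $S$ consists of two variable nodes and a counter subset. Let $\omega=\pm o_i\pm o_j$, with the indices and signs of the two nodes, and let the counter subset have weight $\sigma+v$. Misclassification gives $|\omega+v|\le2Y$. Hence $|v|\le V$, and the counter subset is one of those listed above.

All $o_j$ are multiples of $10Y$, and base-4 expansions with digits in $\{-1,0,1\}$ are unique. It follows that $S$ is either a test set, or a pair $\{j^+,j^-\}$ together with a neutral subset. In the second case $w^e(S)=T$, so $S$ is not misclassified. This proves the claim.

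Since $u\le2^\ell$, we conclude that
$$\text{minimum loss}\ \le\ u(4Y+\Gamma)\ <\ \min\{K,\ (u+1)(4Y-\Gamma)\}.\tag{5}$$

### 5.5 A pair of minimum loss encodes a best vector

Let $(w,t)$ be admissible with minimum loss. By (5), it misclassifies fewer than $K$ sets. Since $2^\kappa>K(|C|+1)$, there is a neutral subset $D$ such that every $S$ with $|(S\cap C)\triangle D|\le1$ is classified correctly.

Put $t'=t-w(D)$. By admissibility, every $U\subseteq N\setminus C$ satisfies
$$a(U)\ge2F\ \Rightarrow\ w(U)\ge t',\qquad a(U)<2F\ \Rightarrow\ w(U)\le t'-1.\tag{6}$$
The same implications hold after adding $a_i,w_i$ to $a(U),w(U)$ for one $i\in C\setminus D$. They also hold after subtracting them for one $i\in D$.

Average $w$ over each class of ruler nodes of equal $a$-weight. This preserves all these inequalities, the total $w(N)$, and all weights outside the ruler. We use nothing else below. Let the blanks now have weight $h$, and let the nodes of offset $2^s$ have weight $h+d_s$. For $0\le x<H$, let $d(x)$ be the sum of $d_s$ over the positions $s$ where $x$ has binary digit 1.

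**Lower bounds.** A *probe* consists of $c$ and $m+1$ ruler nodes. Its $a$-weight is $2F-H$ plus its total offset. Its $w$-weight is $\beta=w_c+(m+1)h$ plus the corresponding $d_s$.

The probe with offsets $1,2,\dots,2^{m-1}$ has $a$-weight $2F-1$. Hence
$$\beta+d(H-1)\le t'-1.\tag{7}$$
We compare (7) with three kinds of sets of $a$-weight $2F$.

1. The probe with offsets $2^s,2^s,2^{s+1},\dots,2^{m-1}$ gives $d_s\ge1+\sum_{s'<s}d_{s'}$. By induction $d_s\ge2^s$, and so $d(x)\ge x$.
2. The node $c$ with all the blanks gives $h\ge1+d(H-1)\ge H$.
3. For $i\in C\setminus D$, take $i$ and the probe whose offsets are the binary expansion of $H-a_i$. The numbers $H-a_i$ and $a_i-1$ have complementary digits. So $w_i\ge1+d(a_i-1)\ge a_i$.

Thus $w\ge a$ on the ruler and on $C\setminus D$.

Next, $g$ with the whole ruler has $a$-weight $2F-1$, while $\{g,g_l\}$ has $a$-weight $2F$. Hence $w_{g_l}\ge R+1$ for $l=1,2$. Finally, $g_1$, $g_2$ and one node of offset $1$ have total $a$-weight $2F-1$. Their $w$-weight is at least this, so (6) gives $t'\ge2F$.

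**The budget forces equality.** Consider the following $k+2$ disjoint sets: the pairs $\{j^+,j^-\}$, the set $\{g,g_1\}$, and $c$ with all the blanks. By (6), each has $w$-weight at least $t'$. Let $Z$ consist of the remaining nodes outside $D$, namely $g_2$, the non-blank ruler nodes and $C\setminus D$. We have shown that $w\ge a$ on $Z$. Therefore
$$W-T=w(N\setminus D)-t'\ \ge\ (k+1)t'+a(Z)\ \ge\ 2F(k+1)+a(Z)=W-T.$$
Equality holds throughout. So $t'=2F$, each of the $k+2$ sets has weight $2F$, and $w=a$ on $Z$. It follows that $h=H$, $d_s=2^s$ and $w_c=a_c$.

Now let $i\in D$. The node $c$ together with $m+2$ ruler nodes of total offset $x$ has weight $2F+x$ under both $a$ and $w$. Apply (6) with $i$ subtracted. The choice $x=a_i$ gives $w_i\le a_i$, and the choice $x=a_i-1$ gives $w_i\ge a_i$. Hence $w=a$ on all of $C$, and $t=T$.

Define $e_j=w(j^+)-F-o_j$. Then $w$ agrees with $w^e$ on all counter and variable nodes. Each constraint violated by $e$ thus contributes at least $4Y-\Gamma$ to the loss. By (5), $e$ violates at most $u$ constraints, so it is best. This proves Proposition 7. ∎

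## 6. Proof of Theorem 4(c)

Fix $d=\lceil4\alpha\rceil+2$. Let $\mathcal A$ be a nonempty family of $d$-subsets of a set $U$, and let $\tau$ be the size of its smallest hitting set. Approximating $\tau$ within any constant factor below $d-1$ is NP-hard [20].

**A hypergraph.** Take vertices $r,r'$, and four vertices $u^1,u^2,u^3,u^4$ for each $u\in U$. The edges are:

- for each $u$, the edges $\{u^1,u^2\}$ and $\{u^3,u^4\}$, and the *cheap* edge $\{u^2,u^3\}$;
- for each $A\in\mathcal A$, the edges $\{r\}\cup\{u^1:u\in A\}$ and $\{r'\}\cup\{u^4:u\in A\}$.

For each $A$ there is a perfect matching $M_A$ whose cheap edges are exactly those of the elements of $A$.

Give $u^1,u^2,u^3,u^4,r,r'$ the charges $1,-1,1,-1,-d,d$. Every edge has total charge zero, and no nonempty proper subset of an edge does.

**The nodes.** We adapt a device from the reduction to 4-Partition in [21]. Number the vertices $1,2,\dots$. Vertex $v$ gets one *original* node and $\deg(v)-1$ *spare* nodes. Give each of these the vector $(1,v,v^2,\dots,v^{d+1},\chi)$, where $\chi$ is $0$ for the original and the charge of $v$ for a spare.

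Read each vector as the digits of a positive integer $b_i$, most significant first. Use a base exceeding twice the sum of the absolute values of all entries of all the vectors. These integers are polynomially bounded, and equal subset sums imply equal vector sums.

Let $T$ be three times the sum of these integers. For each edge $E$ add a node $y_E$, whose $b$-weight is $T$ minus the total weight of the originals of $E$. Let $N$ be the set of all $n$ nodes.

Call $F\subseteq N$ *tight* if $b(F)=T$. A tight set contains exactly one edge node $y_E$. By Newton's identities, its other nodes represent each vertex of $E$ exactly once. By the charge condition, they are all originals or all spares. Conversely, every such set is tight. Let $F_u$ be the tight set formed from the cheap edge of $u$ and its originals.

Put $c_i=1$ for originals and for the nodes of cheap edges, and $c_i=n$ otherwise. Define
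$$\zeta=(4n)^{-n},\qquad p_i=1-c_i\zeta^{b_i},\qquad B=b(N)+1/n,\qquad\theta=1-T/B.$$
These numbers have polynomial bit length.

Scale allocations to total $B$. Recovery fails exactly when the set $F$ of failed nodes has $w(F)>T$. The probability that the failed set equals $F$ is between $\frac12$ and $1$ times $\zeta^{b(F)}\prod_{i\in F}c_i$. For a tight set, this product is $1$ if $F$ is some $F_u$, and at least $n$ otherwise. All sets with $b(F)>T$ together have probability at most $(2n)^n\zeta^{T+1}\le\zeta^T$.

**From a hitting set to an allocation.** Let $Z$ be a smallest hitting set. Let $e$ be $1$ on the originals of $r$ and of $u^2$ for $u\in Z$. Let it be $-1$ on the originals of $u^1$ for $u\in Z$, and $0$ elsewhere. The allocation $w=b+e/n$ has total $B$. No set with $b(F)<T$ causes failure. The only tight sets that do are the $F_u$ with $u\in Z$. Hence
$$1-\mathrm{opt}\le(\tau+1)\zeta^T\le2\tau\zeta^T.$$

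**From an allocation to a hitting set.** Suppose $w$ fails with probability $f\zeta^T$, and put $Z=\{u:w(F_u)>T\}$. Then $|Z|\le2f$.

For $A\in\mathcal A$, partition $N$ into tight sets, using originals for the edges of $M_A$ and spares for all other edges. Since $w(N)>b(N)$, some part has $w$-weight greater than $T$. If $Z$ misses $A$, this part is not one of the $F_u$, and so $2f\ge n\ge|U|$.

Thus either $Z$ or $U$ is a hitting set of size at most $2f$. An $\alpha$-approximate allocation therefore gives a hitting set of size at most $4\alpha\tau$. Since $4\alpha<d-1$, finding one is NP-hard. ∎

## 7. What remains open

For storage allocation, the optimal dependence on $\epsilon$ lies between $2^{\log^{2-o(1)}(1/\epsilon)}$ (under ETH) and $2^{\mathrm{poly}(1/\epsilon)}$. We have not optimized the exponents in our algorithms. Theorem 4(c) uses exponentially small node failure probabilities, and does not rule out approximating the failure probability when all $p_i$ are bounded away from $1$.
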